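\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathcal S_n}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pa}{par}

\title{\textbf{Tight Upper Bounds for Permutation Codes\\ from Linear Block Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $d\geq4$, the largest known permutation codes of length $n$ and minimum distance $d$ are cut out of the symmetric group by linear block codes. Their size has order $n!/n^{d-2}$, whereas the known upper bounds have order $n!/n^{\lfloor (d-1)/2\rfloor}$. We close this gap for all codes of this kind. A permutation code of distance $d$ cut out by any linear block code, over any field and under any labelling of the symbols, has $O(n!/n^{d-2})$ elements. The same holds for arbitrary unions of up to $\exp(cn/\log n)$ fibres of a checksum with values in any abelian group, even when the sign of the permutation is used as well. For these codes we also determine the optimal redundancy to first order when $d=n^{o(1)}$, and we improve the sphere-packing exponent when $d=n^a$ with $0<a<1/2$.
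\end{abstract}

\section{Introduction}

A permutation code is a subset of the symmetric group $\Sn$, considered with the Hamming distance. Such codes have been studied in combinatorics since the 1970s \cite{FD} and are used in powerline communication \cite{CCD}. The basic problem is to estimate the largest size $M(n,d)$ of a code with minimum distance at least $d$.

For fixed $d$, the Gilbert--Varshamov bound has order $n!/n^{d-1}$. Gao, Yang and Ge \cite{GYG} gained a factor $\log n$. Jin \cite{Jin}, and Wang, Zhang, Yang and Ge \cite{WZYG}, gained a factor $n$. Micheli and Neri \cite{MN} explained this last gain through linear block codes: one labels the symbols by field elements and keeps the permutations with a popular syndrome. They proposed to look for better permutation codes by looking for suitable linear codes. There seems to be much room for this, because for $d\geq 4$ the best known upper bounds have order $n!/n^{\lfloor(d-1)/2\rfloor}$. Moreover, the linear code need not have distance $d$ itself. It only has to separate the permutations in one of its cosets, so the classical bounds for block codes do not limit the approach.

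In this paper we find the limit of the approach: \emph{the order $n!/n^{d-2}$ is optimal}. We prove this for every code whose membership is decided by the sign of $\sigma$ and a sum $\sum_i w(i,\sigma(i))$ in an abelian group, provided that at most $\exp(cn/\log n)$ values are accepted. The group, the weights and the accepted values are otherwise arbitrary. We do not determine the order of $M(n,d)$ for unrestricted codes.

The paper is organized as follows.

Section \ref{sec:prelim} defines the codes under study and collects two probabilistic tools.

Section \ref{sec:poly} constructs a nonnegative polynomial whose monomials correspond to small even changes of a permutation. It is a version with complex weights of Janzer's method \cite{Jan} of bounding degenerate closed walks in terms of all closed walks.

Section \ref{sec:main} proves the general bound (Theorem \ref{thm:main}). We show that the checksum of a large code has many approximate periods. This lets us run an argument of Delsarte type \cite{Del} in the group of checksum values. There about $n^{2(d-1)}$ forbidden changes can be applied to each value, while only about $n^{d-1}$ can be applied to each permutation. This is why the exponent roughly doubles.

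Section \ref{sec:appl} derives the bounds for fixed distance (Theorem \ref{thm:fixed}) and for growing distance (Theorem \ref{thm:growing}).

Section \ref{sec:comparison} compares them with earlier results, and Section \ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural.

\subsection{Permutation codes and checksums}

The \textbf{Hamming distance} of $\sigma,\tau\in\Sn$ is the number of $i$ with $\sigma(i)\neq\tau(i)$. A code has distance at least $d$ if any two distinct elements of it have distance at least $d$. A pair $(i,a)\in[n]^2$ is a \textbf{cell}, with row $i$ and column $a$. A \textbf{matching} is a set of cells in distinct rows and distinct columns. We identify $\sigma$ with the matching $\{(i,\sigma(i)):i\in[n]\}$, and we write $\pa(\sigma)\in\Z/2\Z$ for its parity.

\begin{definition}
Let $G$ be an abelian group, finite or not, and let $w:[n]^2\to G$ be any map. The associated \textbf{checksum} is
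\[
\Phi:\Sn\longrightarrow A:=G\times\Z/2\Z,\qquad
\Phi(\sigma)=\Big(\sum_{i=1}^n w(i,\sigma(i)),\ \pa(\sigma)\Big).
\]
A code $\Gamma\subseteq\Sn$ is \textbf{$T$-additive} if $\Gamma=\Phi^{-1}(Z)$ for some checksum $\Phi$ and some $Z\subseteq A$ with $|Z|\leq T$. We denote by $M_T(n,d)$ the largest size of a $T$-additive code of distance at least $d$.
\end{definition}

A fibre of the first coordinate of $\Phi$ is $2$-additive. Every code is $n!$-additive, since $\Phi$ can be injective. The known lower bound reads as follows.

\begin{theorem}[\cite{MN}; for prime $q$, \cite{Jin,WZYG}]\label{thm:lower}
Let $q\geq n$ be a prime power and $3\leq d\leq n$. Then $M_2(n,d)\geq n!/q^{d-2}$. In particular $M_2(n,d)\geq n!/(2n)^{d-2}$.
\end{theorem}

\begin{proof}
Take distinct $x_1,\dots,x_n\in\Fq$ and put $w(i,a)=x_a\cdot(x_i,x_i^2,\dots,x_i^{d-2})\in\Fq^{d-2}$. If $\sigma\ne\tau$ have the same sum, then $\sum_i(x_{\sigma(i)}-x_{\tau(i)})x_i^j=0$ for $0\leq j\leq d-2$. By the Vandermonde determinant they differ in at least $d$ places. Take the largest fibre.
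\end{proof}

\subsection{Two probabilistic tools}

Let $\omega=(\rho,\kappa)$ be uniform in $\Omega=\Sn\times\Sn$. For an \textbf{index} $t\in[n]$ put $u_t=(\rho(t),\kappa(t))$. Then $\sigma_\omega=\{u_1,\dots,u_n\}$ is a uniform permutation with its cells listed in random order. A function on $\Omega$ \textbf{depends on} $I\subseteq[n]$ if it is determined by $(u_t)_{t\in I}$.

The first tool is an inequality of Brascamp--Lieb type. It goes back to Carlen, Lieb and Loss \cite{CLL}; see also \cite{BCLM}. We give the semigroup proof in the form that we need.

\begin{lemma}\label{lem:BL}
Let $I_1,\dots,I_N\subseteq[n]$ be disjoint.
\begin{enumerate}
\item If $f_j\geq0$ depends on $I_j$ for each $j$, then $\E\prod_j f_j^{1/2}\leq\prod_j(\E f_j)^{1/2}$.
\item If $Y_j\in[0,1]$ depends on $I_j$ and $\E Y_j\leq\eta$ for each $j$, then $\PP(\sum_jY_j\geq2\eta N)\leq e^{-\eta N/8}$.
\end{enumerate}
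\end{lemma}

\begin{proof}
1. By continuity assume $f_j>0$. Let $\iota$ range over the involutions of $\Omega$ that multiply one of $\rho,\kappa$ on the right by a transposition, and put $Lf=\sum_\iota(f\circ\iota-f)$. A function depends on $I$ exactly when it is invariant under all $\iota$ whose transposition avoids $I$. The operator $L$ commutes with every $\iota$, because the transpositions form a conjugacy class. Hence $f_{j,s}=e^{sL}f_j$ depends on $I_j$ for all $s\geq0$. It is positive and tends to $\E f_j$ as $s\to\infty$.

Put $F_s=\prod_jf_{j,s}^{1/2}$. For each $\iota$, at most two of the ratios $(f_{j,s}\circ\iota)/f_{j,s}$ differ from $1$. The inequality $\sqrt{xy}\leq(x+y)/2$ therefore gives
\[
\partial_sF_s=F_s\sum_\iota\sum_j\frac12\Big(\frac{f_{j,s}\circ\iota}{f_{j,s}}-1\Big)\geq\sum_\iota(F_s\circ\iota-F_s).
\]
The right side has mean zero. So $\E F_0\leq\lim_{s\to\infty}\E F_s$, as required.

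2. Take $f_j=e^{Y_j}$, so that $\E f_j\leq1+(e-1)\eta\leq e^{(e-1)\eta}$. By part 1 and Markov's inequality, the probability is at most $\exp(-\eta N+(e-1)\eta N/2)\leq e^{-\eta N/8}$.
\end{proof}

For a finitely supported probability distribution $\nu$ on an abelian group $A$, and $h\in A$, put
\[
\Delta(\nu,h)=\frac12\sum_{g\in A}|\nu(g)-\nu(g+h)|.
\]
We have $\Delta(\nu,-h)=\Delta(\nu,h)$ and $\Delta(\nu*\nu',h)\leq\Delta(\nu,h)$. The second tool uses the decomposition behind Mineka's coupling \cite{Min}.

\begin{lemma}\label{lem:smooth}
Let $\nu$ be a translate of $\nu_1*\dots*\nu_N$, and suppose that $\sum_j\Delta(\nu_j,h)\leq N/2$. Then for every $E\subseteq A$,
\[
\nu(E)\leq2\nu(E+h)+e^{-N/40}.
\]
\end{lemma}

\begin{proof}
The measure $\sum_g\min\{\nu_j(g),\nu_j(g+h)\}\,(\delta_g+\delta_{g+h})/2$ is at most $\nu_j$ and has mass $1-\Delta(\nu_j,h)$. So a sample from $\nu_j$ can be written as $Y_j+\xi_j\epsilon_jh$, where $\xi_j\in\{0,1\}$ has mean $1-\Delta(\nu_j,h)$ and $\epsilon_j$ is a fair bit independent of $(Y_j,\xi_j)$.

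Take these samples independently and condition on all $(Y_j,\xi_j)$. A sample from $\nu$ is then $y+Sh$, where $y$ is fixed and $S$ is binomial with parameters $L=\sum_j\xi_j$ and $1/2$. If $b<2L/3$, then $\PP(S=b)\leq2\PP(S=b+1)$. Also $\PP(S\geq2L/3)\leq e^{-L/18}$ by Hoeffding's inequality. Hence $\nu(E)\leq2\nu(E+h)+\E e^{-L/18}$. Finally,
\[
\E e^{-L/18}\leq\exp\big(-(1-e^{-1/18})N/2\big)\leq e^{-N/40}.\qedhere
\]
\end{proof}

\section{A nonnegative polynomial built from short trades}\label{sec:poly}

\begin{definition}
A \textbf{trade} is a pair $\gamma=(\gamma^-,\gamma^+)$ of disjoint nonempty matchings that occupy the same rows and the same columns. Its \textbf{size} is $|\gamma^-|$. It is \textbf{even} if the two matchings, viewed as bijections from rows to columns, differ by an even permutation. For a complex matrix $W$ we put
\[
W^\gamma=\prod_{u\in\gamma^+}W(u)\prod_{u\in\gamma^-}\overline{W(u)}.
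\]
\end{definition}

If a permutation contains $\gamma^-$, then replacing $\gamma^-$ by $\gamma^+$ gives a permutation at distance $|\gamma^-|$ from it. The two have the same parity when $\gamma$ is even.

In this section $W$ is a complex $m\times m$ matrix whose entries have modulus at most $1$. We write $\|\cdot\|_p$ for the Schatten $p$-norm and put $\tau_j=\tr (WW^*)^j=\|W\|_{2j}^{2j}$. We use two standard facts \cite{Bha}: H\"older's inequality for Schatten norms, and
\begin{equation}\label{eq:diag}
\Big(\sum_x|Y_{xx}|^p\Big)^{1/p}\leq\|Y\|_p\qquad(p\geq1).
\end{equation}
A \textbf{signed factor} is a matrix $DWD'$ or $DW^*D'$, where $D,D'$ are diagonal with diagonal entries $\pm1$. It has the same singular values as $W$.

\begin{lemma}\label{lem:loops}
Let $X$ and $Y$ be products of $2b$ and $2b'$ signed factors, where $1\leq b\leq b'$, and put $\ell=b+b'$. Then
\[
\sum_x|X_{xx}Y_{xx}|\leq m^{(\ell+1)/(2\ell)}\,\tau_\ell^{\,1-1/(2\ell)}.
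\]
If $b=b'$, then also $\sum_x|X_{xx}Y_{xx}|\leq m\,\tau_{\ell-1}$.
\end{lemma}

\begin{proof}
Let $X'$ be $X$ with its first factor removed, and let $|X'_x|$ be the Euclidean length of column $x$ of $X'$. The rows of a signed factor have length at most $\sqrt m$, so $|X_{xx}|\leq\sqrt m\,|X'_x|$. Applying \eqref{eq:diag} to $X'^*X'$ gives $(\sum_x|X'_x|^p)^{1/p}\leq\|X'\|_p$ for $p\geq2$. Since $\ell/b\geq2$, H\"older's inequality for sums and then for Schatten norms gives
\[
\sum_x|X_{xx}Y_{xx}|\leq\sqrt m\,\|X'\|_{\ell/b}\,\|Y\|_{\ell/b'}
\leq\sqrt m\,\|I\|_{2\ell}\,\|W\|_{2\ell}^{2b-1}\,\|W\|_{2\ell}^{2b'}.
\]
As $\|I\|_{2\ell}=m^{1/(2\ell)}$, this is the first claim.

If $b=b'$, define $Y'$ in the same way. Both $X'$ and $Y'$ have $\ell-1$ factors, so
\[
\sum_x|X_{xx}Y_{xx}|\leq m\,\|X'\|_2\,\|Y'\|_2\leq m\,\|W\|_{2(\ell-1)}^{2(\ell-1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:poly}
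For every $\ell\geq3$ there is $C_0=C_0(\ell)$ with the following property. For every $m\geq4\ell^2$ there is a polynomial
\[
\Theta(W)=\theta_0+\sum_\gamma\theta_\gamma W^\gamma
\]
with nonnegative coefficients, where $\gamma$ runs over the even trades of size at most $\ell$ in $[m]^2$, such that:
\begin{enumerate}
\item $\Theta(W)$ is real and nonnegative whenever all entries of $W$ have modulus at most $1$;
\item $\theta_0\leq C_0m^{\ell+1}$;
\item $\Theta(W)\geq m^{2\ell}/4$ whenever $W$ is a $0/1$ matrix with at most $m^2/(4\ell)$ zeros.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\pi\in\mathcal S_\ell$ without fixed points and $i,a\in[m]^\ell$, put
\[
P_\pi(i,a)=\prod_{t=1}^\ell W(i_t,a_t)\,\overline{W(i_{\pi(t)},a_t)}.
\]
A \emph{coincidence} is an equation $i_s=i_t$ or $a_s=a_t$ with $s<t$. Let $S_\pi$ be the sum of $P_\pi(i,a)$ over all $(i,a)$ with no coincidence. Each of its terms is $W^\gamma$ for a trade of size $\ell$ with the parity of $\pi$. The sum $S_\pi$ depends only on the cycle type of $\pi$, and $\overline{S_\pi}=S_{\pi^{-1}}$, so it is real. We write $S_j$ for the sum belonging to a single $j$-cycle on $j$ points, and $S_{b,b}$ for the sum belonging to two $b$-cycles.

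List the coincidences as $E_1,\dots,E_J$, where $J=\ell(\ell-1)$, and put
\[
R_j=\sum_{i,a}P_\pi(i,a)\,\one[E_j]\prod_{j'<j}\big(1-\one[E_{j'}]\big).
\]
The indicator $\one[x=y]$ is the average of $\epsilon(x)\epsilon(y)$ over all maps $\epsilon:[m]\to\{\pm1\}$. Use this in each factor $1-\one[E_{j'}]$ and expand. Then $R_j$ becomes a linear combination, with coefficients of total absolute value at most $2^J$, of sums
\begin{equation}\label{eq:signed}
\sum_{i,a}P_\pi(i,a)\,\one[E_j]\prod_{t=1}^\ell\epsilon_t(i_t)\epsilon'_t(a_t),\qquad \epsilon_t,\epsilon_t':[m]\to\{\pm1\}.
\end{equation}

\emph{Odd $\ell$.} Let $\pi$ be an $\ell$-cycle, which is even. Then $P_\pi$ is the weight of a closed walk of length $2\ell$ alternating between rows and columns. Its sum over all $(i,a)$ is $\tau_\ell$, so $\tau_\ell-S_\ell=\sum_jR_j$. A coincidence cuts the walk into two closed walks of positive even length with a common base point. Hence \eqref{eq:signed} equals $\sum_xX_{xx}Y_{xx}$ with $X,Y$ as in Lemma \ref{lem:loops}. By that lemma and Young's inequality,
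\[
|\tau_\ell-S_\ell|\leq J2^J(m^{\ell+1})^{1/(2\ell)}\tau_\ell^{\,1-1/(2\ell)}\leq\tau_\ell/2+C_1(\ell)\,m^{\ell+1}
\]
for some $C_1(\ell)>0$. Thus
\begin{equation}\label{eq:odd}
\Theta_\ell:=S_\ell+C_1(\ell)\,m^{\ell+1}\geq\tau_\ell/2\geq0,
\end{equation}
and we take $\Theta=\Theta_\ell$.

\emph{Even $\ell=2b$.} Let $\pi$ consist of two $b$-cycles, so that it is even. List first the coincidences inside one cycle, and then those between the two cycles. Then $S_b^2-S_{b,b}$ is the sum of the $R_j$ over the coincidences of the second kind. For these, \eqref{eq:signed} equals $\sum_xX_{xx}Y_{xx}$, where $X$ and $Y$ have $2b$ signed factors each. By the second part of Lemma \ref{lem:loops}, and by \eqref{eq:odd} for the odd number $\ell-1\geq3$,
\[
|S_b^2-S_{b,b}|\leq J2^Jm\,\tau_{\ell-1}\leq J2^{J+1}m\,\Theta_{\ell-1}.
\]
We take $\Theta=S_{b,b}+J2^{J+1}m\,\Theta_{\ell-1}$, which is at least $S_b^2\geq0$.

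In both cases properties 1 and 2 hold. For property 3, note that $\Theta(W)\geq S_\pi$ for a $0/1$ matrix, and choose $(i,a)$ uniformly. Each of the $2\ell$ cells in $P_\pi(i,a)$ is uniform, so the product vanishes with probability at most $1/2$. A coincidence occurs with probability at most $\ell^2/m\leq1/4$. Hence $S_\pi\geq m^{2\ell}/4$.
\end{proof}

\section{Bounding permutation codes defined by checksums}\label{sec:main}

All our bounds follow from the next theorem. The case $r=1$ is enough for fixed distance.

\begin{theorem}\label{thm:main}
For every integer $\ell\geq3$ there are $c,C>0$ with the following property. Let $r,T\geq1$, with $r$ an integer, let $k=r\ell<n$, and suppose that
\begin{equation}\label{eq:hyp}
k\log n\cdot\log(Tn^k)\leq cn.
\end{equation}
Then
\[
M_T(n,k+1)\leq n!\,\Big(C\,(r/n)^{\ell-1}\Big)^r.
\]
\end{theorem}

\begin{proof}
Let $\Gamma=\Phi^{-1}(Z)$ have distance at least $k+1$, with $|Z|\leq T$. Taking $C\geq1$, we may assume $|\Gamma|/n!\geq n^{-k}$. Put
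\begin{gather*}
\eta=\frac1{24\ell},\qquad K=1200\ell,\qquad N=\lceil Kk\log n\rceil,\\
s=\Big\lfloor\frac n{6N}\Big\rfloor,\qquad m=\Big\lfloor\frac n{3r}\Big\rfloor,\qquad\lambda=\frac1{2NTn^k}.
\end{gather*}
For $c$ small in terms of $\ell$, condition \eqref{eq:hyp} gives
\[
m\geq\frac n{6r}\geq\max\{N,4\ell^2\},\qquad s\geq\frac{\log(Tn^k)}{24Kc}.
\]
In particular $n\geq3N$, so $\log(1/\lambda)\leq2\log(Tn^k)$. Decreasing $c$, we may also assume
\begin{equation}\label{eq:s}
\sqrt{2\log(1/\lambda)/s}\leq\eta/8.
\end{equation}

\medskip\noindent\textbf{Step 1: switches and blocks.}
Let $u=(i,a)$ and $u'=(i',a')$ be cells in different rows and different columns. To \emph{switch} them is to replace them by $(i,a')$ and $(i',a)$. This adds to the checksum the \emph{switch value}
\[
x(u,u')=\big(w(i,a')+w(i',a)-w(i,a)-w(i',a'),\ 1\big)\in A.
\]
There are fewer than $n^4$ switch values, and they form a set closed under negation.

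Fix pairwise disjoint sets of indices: $N$ \emph{blocks}, each divided into $s$ pairs, and sets $I_1,J_1,\dots,I_r,J_r$, each of size $m$. This is possible since $2Ns+2rm\leq n$. The group $(\Z/2\Z)^{Ns}$ acts on $\Omega$: the element $\epsilon$ exchanges the two values of $\kappa$ on each pair at which $\epsilon$ equals $1$. This action preserves the uniform measure.

Given $\omega$, let $X_{j,p}$ be the switch value of the two cells of pair $p$ in block $j$. Reading the bits as integers $0$ and $1$, we have
\begin{equation}\label{eq:sum}
\Phi(\sigma_{\epsilon\omega})=\Phi(\sigma_\omega)+\sum_{j=1}^NV_j,\qquad V_j=\sum_{p=1}^s\epsilon_{j,p}X_{j,p}.
\end{equation}
Let $\nu_j=\nu_j^\omega$ be the distribution of $V_j$ for uniform $\epsilon$. As a function of $\omega$, it depends on block $j$, and its law is the same for every $j$. Translating the uniform bits by $\epsilon$ shows that
\begin{equation}\label{eq:shift}
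\nu_j^{\epsilon\omega}(0)=\nu_j^\omega(V_j).
\end{equation}
Call $h\in A$ \emph{soft} if $\E_\omega\Delta(\nu_1^\omega,h)\leq1/4$. This property does not depend on $\omega$, and it is preserved by negation.

\medskip\noindent\textbf{Step 2: most switch values are soft.}
We claim that, for a uniform pair $(u,u')$ of cells in different rows and columns,
\begin{equation}\label{eq:soft}
\PP\big(x(u,u')\text{ is not soft}\big)\leq\eta.
\end{equation}

Call block $j$ \emph{light} if $\nu_j(0)<\lambda$, and let $\beta$ be the probability of this event. Average over the switches of block $j$ alone. By \eqref{eq:sum} and \eqref{eq:shift},
\[
\PP(\sigma_\omega\in\Gamma,\ j\text{ is light})
=\E_\omega\sum_{\substack{g\in Z-\Phi(\sigma_\omega)\\ \nu_j(g)<\lambda}}\nu_j(g)\leq T\lambda.
\]
So the probability that no block is light is at least $n^{-k}-NT\lambda=n^{-k}/2$. By Lemma \ref{lem:BL}(1) it is at most $(1-\beta)^{N/2}$. Hence
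\[
\beta\leq2\log(2n^k)/N\leq4/K.
\]

Now fix $\omega$. Put $\zeta_p=(-1)^{\epsilon_{1,p}}$ and $b_p(g)=\E_\epsilon(\zeta_p\mid V_1=g)$. We use the standard level-one estimate, familiar from Chang's lemma \cite{Cha}. If $\nu_1(g)\geq\lambda$, Jensen's inequality gives
\[
e^{\sum_pb_p(g)^2}\leq\E_\epsilon\Big(e^{\sum_pb_p(g)\zeta_p}\Bigm|V_1=g\Big)
\leq\frac1\lambda\prod_p\cosh b_p(g)\leq\frac1\lambda\,e^{\sum_pb_p(g)^2/2}.
\]
Thus $\sum_pb_p(g)^2\leq2\log(1/\lambda)$, and $\frac1s\sum_p|b_p(g)|\leq\eta/8$ by \eqref{eq:s}.

Let $\nu^{(p)}$ be the distribution of $V_1$ with its $p$-th term omitted. Then
\[
\E_\epsilon|b_p(V_1)|=\frac12\sum_g|\nu^{(p)}(g)-\nu^{(p)}(g-X_{1,p})|=\Delta(\nu^{(p)},X_{1,p}).
\]
Average this over $p$ and $\omega$. The pairs are exchangeable, and by \eqref{eq:shift} the event $\nu_1(V_1)<\lambda$ has probability $\beta$. Therefore
\[
\E_\omega\Delta(\nu^{(1)},X_{1,1})\leq\beta+\eta/8.
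\]

Take $(u,u')$ independent of $\omega$. With probability at least $1-8s/n$, these cells share no row or column with the cells of pairs $2,\dots,s$ of block $1$. Conditionally on this, their joint law with those pairs is the same as that of the first pair with those pairs. Since $\Delta(\nu_1,h)\leq\Delta(\nu^{(1)},h)$, we get
\[
\E\,\Delta\big(\nu_1,x(u,u')\big)\leq\frac{8s}n+\beta+\frac\eta8\leq\frac6K+\frac\eta8\leq\frac\eta4.
\]
Markov's inequality proves \eqref{eq:soft}.

\medskip\noindent\textbf{Step 3: regular outcomes.}
By \eqref{eq:soft} we can fix a cell $o=(i_0,a_0)$, independently of $\omega$, such that
\[
y(u):=-x(u,o)=\big(w(i,a)-w(i,a_0)-w(i_0,a)+w(i_0,a_0),\ 1\big)
\]
is soft for all but a proportion $\eta$ of the cells $u=(i,a)$ outside the row and column of $o$. For a trade $\gamma$ made of cells outside this row and column, the row terms and column terms cancel:
\begin{equation}\label{eq:y}
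y(\gamma):=\sum_{u\in\gamma^+}y(u)-\sum_{u\in\gamma^-}y(u)
=\Big(\sum_{u\in\gamma^+}w(u)-\sum_{u\in\gamma^-}w(u),\ 0\Big).
\end{equation}

For $1\leq\alpha\leq r$, consider the $m\times m$ \emph{array} with rows $\rho(I_\alpha)$ and columns $\kappa(J_\alpha)$. Different arrays share no row or column. For $(t,t')\in I_\alpha\times J_\alpha$, the cell $u=(\rho(t),\kappa(t'))$ of this array is created by switching $u_t$ and $u_{t'}$. Put $z(u)=x(u_t,u_{t'})$. Call $u$ \emph{good} if it is outside the row and column of $o$ and both $y(u)$ and $z(u)$ are soft. Otherwise call it \emph{bad}.

The event that $u$ is bad depends on $\{t,t'\}$ and has probability at most $2/n+2\eta\leq1/(8\ell)$. Call $\omega$ \emph{regular} if
\begin{enumerate}
\item[(R1)] each array has at most $m^2/(4\ell)$ bad cells, and
\item[(R2)] $\sum_j\Delta(\nu_j,h)\leq N/2$ for every soft switch value $h$.
\end{enumerate}
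Split each $I_\alpha\times J_\alpha$ into $m$ perfect matchings and apply Lemma \ref{lem:BL}(2) to each matching. This shows that (R1) fails with probability at most $ne^{-m/(64\ell)}$. The same lemma, applied to the blocks, shows that (R2) fails with probability at most $n^4e^{-N/32}$. As $m\geq N\geq1200\ell k\log n$,
\begin{equation}\label{eq:irregular}
\PP(\omega\text{ is not regular})\leq n^{-k}.
\end{equation}

\medskip\noindent\textbf{Step 4: forbidden differences.}
Fix a regular $\omega$, and let $\nu$ be the distribution of $\Phi(\sigma_{\epsilon\omega})$ for uniform $\epsilon$. By \eqref{eq:sum} it is a translate of $\nu_1*\dots*\nu_N$. Our aim is to bound $\nu(Z)$.

Let $H$ be the set of sums of at most $2k$ soft switch values, so that $0\in H$ and $|H|\leq n^{8k}$. By (R2) and at most $2k$ applications of Lemma \ref{lem:smooth},
\[
\nu(E)\leq4^k\big(\nu(E+h)+e^{-N/40}\big)\qquad(E\subseteq A,\ h\in H).
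\]
For $E_h=\{g:\nu(g+h)<\nu(g)/(2\cdot4^k)\}$ this gives $\nu(E_h)\leq2\cdot4^ke^{-N/40}$. Let $Z_0$ be the set of $g\in Z$ with $\nu(g)>0$ that lie in no $E_h$ with $h\in H$. Then
\begin{equation}\label{eq:Z0}
\nu(Z)\leq\nu(Z_0)+2\cdot4^kn^{8k}e^{-N/40}\leq\nu(Z_0)+n^{-k},
\end{equation}
and
\begin{equation}\label{eq:typical}
\nu(g+h)\geq\frac{\nu(g)}{2\cdot4^k}>0\qquad(g\in Z_0,\ h\in H).
\end{equation}

We claim that every even trade $\gamma$ of size at most $k$ made of good cells satisfies
\begin{equation}\label{eq:forbidden}
g+y(\gamma)\notin Z\qquad\text{for all }g\in Z_0.
\end{equation}
Put $h=\sum_{u\in\gamma^-}z(u)$. Then $-h\in H$, so by \eqref{eq:typical} there is $\epsilon$ with $\Phi(\sigma_{\epsilon\omega})=g-h$. The permutation $\sigma_{\epsilon\omega}$ still contains every cell $u_t$ whose index lies outside the blocks. The switches that create the cells of $\gamma^-$ involve disjoint pairs of such indices, because $\gamma^-$ is a matching and the sets $I_\alpha,J_\alpha$ are all disjoint. Performing these switches gives a permutation $\sigma_1\supseteq\gamma^-$ with $\Phi(\sigma_1)=g$. In particular $\sigma_1\in\Gamma$.

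Now replace $\gamma^-$ by $\gamma^+$. This gives $\sigma_2\neq\sigma_1$ at distance at most $k$ from $\sigma_1$, so $\sigma_2\notin\Gamma$. Since $\gamma$ is even, \eqref{eq:y} gives $\Phi(\sigma_2)=g+y(\gamma)$. This proves \eqref{eq:forbidden}.

\medskip\noindent\textbf{Step 5: positivity.}
Let $\Theta$ be given by Proposition \ref{prop:poly}. For a unitary character $\chi$ of $A$, let $W_\alpha^\chi$ be the matrix on array $\alpha$ with entry $\chi(y(u))$ at each good cell $u$ and $0$ at each bad cell. A union of even trades from different arrays is an even trade. Hence
\begin{equation}\label{eq:product}
0\leq\prod_{\alpha=1}^r\Theta(W_\alpha^\chi)=\theta_0^r+\sum_\gamma\psi_\gamma\,\chi(y(\gamma)).
\end{equation}
Here $\gamma$ runs over the even trades of size at most $k$ made of good cells, and the coefficients $\psi_\gamma\geq0$ do not depend on $\chi$. Every such $y(\gamma)$ lies in $H$. For the trivial character, (R1) and Proposition \ref{prop:poly}(3) give
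\[
D:=\theta_0^r+\sum_\gamma\psi_\gamma\geq(m^{2\ell}/4)^r.
\]

For finitely supported real functions $f,f'$ on $A$, put
\[
Q(f,f')=\theta_0^r\sum_gf(g)f'(g)+\sum_\gamma\psi_\gamma\sum_gf(g)f'(g+y(\gamma)).
\]
By \eqref{eq:product} and Parseval's identity on the compact dual of the discrete group $A$, the form $Q$ is symmetric and positive semidefinite. Take $\varphi=\sqrt\nu$ and $f=\one_{Z_0}\varphi$. Then
\[
Q(f,f)=\theta_0^r\,\nu(Z_0),\qquad
Q(\varphi,\varphi)\leq D,\qquad
Q(f,\varphi)\geq\frac{D\,\nu(Z_0)}{\sqrt{2\cdot4^k}}.
\]
These follow, in order, from \eqref{eq:forbidden}, from $\sum_g\varphi(g)^2=1$, and from \eqref{eq:typical}. The inequality $Q(f,\varphi)^2\leq Q(f,f)Q(\varphi,\varphi)$ now yields
\[
\nu(Z_0)\leq2\cdot4^k\,\theta_0^r/D\leq2\big(4^{\ell+1}C_0\,m^{1-\ell}\big)^r.
\]

Finally, $|\Gamma|/n!$ is the average over all $\omega$ of $\PP_\epsilon(\sigma_{\epsilon\omega}\in\Gamma)$, and for regular $\omega$ this probability is $\nu(Z)$. By \eqref{eq:irregular} and \eqref{eq:Z0},
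\[
|\Gamma|/n!\leq2n^{-k}+2\big(4^{\ell+1}C_0\,m^{1-\ell}\big)^r.
\]
Since $m\geq n/(6r)$, the theorem follows.
\end{proof}

\section{Upper bounds for fixed and growing distance}\label{sec:appl}

\begin{theorem}\label{thm:fixed}
For every $d\geq4$ there are $c_d,C_d>0$ such that, for all $n\geq d$ and $2\leq T\leq2\exp(c_dn/\log n)$,
\[
\frac{n!}{(2n)^{d-2}}\leq M_T(n,d)\leq C_d\,\frac{n!}{n^{d-2}}.
\]
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. For the upper bound apply Theorem \ref{thm:main} with $\ell=d-1$ and $r=1$. With $c_d=c/(2d)$, condition \eqref{eq:hyp} holds for all large $n$. The remaining $n$ are covered by enlarging $C_d$.
\end{proof}

The assumption $d\geq4$ is necessary, since the alternating group is $1$-additive and has distance $3$.

In the next statement there is no condition on the field, on the labels, or on the dimension and distance of the linear code.

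\begin{corollary}\label{cor:linear}
Let $4\leq d\leq n$, let $\mathcal C\subseteq\Fq^n$ be a linear code, and let $L_1,\dots,L_n:[n]\to\Fq$ be any maps. Let $U$ be a coset of $\mathcal C$, or a union of at most $\exp(c_dn/\log n)$ cosets. If
\[
\Gamma=\big\{\sigma\in\Sn:\big(L_1(\sigma(1)),\dots,L_n(\sigma(n))\big)\in U\big\}
\]
has distance at least $d$, then $|\Gamma|\leq C_d\,n!/n^{d-2}$.
\end{corollary}

\begin{proof}
Let $v_1,\dots,v_n$ be the columns of a parity check matrix of $\mathcal C$, and put $w(i,a)=L_i(a)v_i$. Accept the syndromes of $U$ with both parities and apply Theorem \ref{thm:fixed}.
\end{proof}

The bound extends to statistics of consecutive entries, such as the number of descents, the major index, or weighted counts of short substrings.

\begin{corollary}\label{cor:window}
Fix $d\geq4$ and $b\geq1$. There are $c',C'>0$ such that the following holds for all $n\geq bd$. Let
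\[
\Psi(\sigma)=\sum_{i=1}^{n-b+1}w_i\big(\sigma(i),\dots,\sigma(i+b-1)\big),
\]
where the $w_i$ are arbitrary maps to an abelian group. If a union $\Gamma$ of at most $\exp(c'n/\log n)$ fibres of $(\Psi,\pa)$ has distance at least $d$, then $|\Gamma|\leq C'n!/n^{d-2}$.
\end{corollary}

\begin{proof}
Partition $\Sn$ according to the values at the positions not divisible by $b$. Each class is an isometric copy of $\mathcal S_{n'}$, where $n'=\lfloor n/b\rfloor$. Every window of length $b$ contains exactly one free position, and parity in $\Sn$ differs from parity in $\mathcal S_{n'}$ by a constant on each class. So $\Gamma$ meets each class in an $\exp(c'n/\log n)$-additive code of length $n'$. For small $c'$, Theorem \ref{thm:fixed} bounds its density by $C_d/(n')^{d-2}$.
\end{proof}

For growing $d$ we measure a code by its \textbf{redundancy} $\log(n!/|\Gamma|)$.

\begin{theorem}\label{thm:growing}
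Let $d=d(n)\to\infty$ with $d\leq\sqrt n/\log^2n$, and let $2\leq T\leq\exp\big(n/(d\log^2n)\big)$. Then
\[
(1-o(1))\,d\log\frac nd\leq\log\frac{n!}{M_T(n,d)}\leq(d-2)\log(2n).
\]
In particular, if also $d=n^{o(1)}$, the least redundancy of a $T$-additive code of distance at least $d$ is $(1+o(1))\,d\log n$.
\end{theorem}

\begin{proof}
The right inequality is Theorem \ref{thm:lower}. For the left one, fix $\ell\geq3$ and put $r=\lfloor(d-1)/\ell\rfloor$. The left side of \eqref{eq:hyp} is at most $n/\log n+n/\log^2n$, so Theorem \ref{thm:main} applies for large $n$. It gives
\[
\log\frac{n!}{M_T(n,d)}\geq r\Big((\ell-1)\log\frac nr-\log C\Big)\geq\Big(1-\frac1\ell-o(1)\Big)d\log\frac nd.
\]
This holds for every fixed $\ell$, which proves the claim.
\end{proof}

\section{Comparison with earlier bounds}\label{sec:comparison}

To our knowledge, the only upper bounds previously available for these codes were those valid for all permutation codes. For fixed $d\geq5$, the sphere-packing bound has order $n!/n^{\lfloor(d-1)/2\rfloor}$. For $d=4$ the known bounds have order $n!/n$ \cite{FD,DS}. Within the class of Theorem \ref{thm:fixed} we therefore gain a factor of order $n^{\lfloor d/2\rfloor-1}$, and Theorem \ref{thm:lower} shows that no larger order is possible. Table \ref{tab} lists the exponents.

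\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccccccc|}
\hline
Distance $d$&4&5&6&7&8&9&10\\
\hline
Gilbert--Varshamov lower bound&3&4&5&6&7&8&9\\
Lower bound of \cite{Jin,WZYG,MN}&2&3&4&5&6&7&8\\
\hline
Upper bound of Theorem \ref{thm:fixed} (additive codes)&\textbf2&\textbf3&\textbf4&\textbf5&\textbf6&\textbf7&\textbf8\\
Earlier upper bounds (all codes)&1&2&2&3&3&4&4\\
\hline
\end{tabular}
\caption{The exponent $e$ for which each bound has order $n!/n^e$.}\label{tab}
\end{table}

For $d=\lfloor n^a\rfloor$ with $0<a<1/2$, the Singleton bound $n!/(d-1)!$ forces redundancy $(a-o(1))\,d\log n$, and the sphere-packing bound forces $(1/2-o(1))\,d\log n$. For additive codes, Theorem \ref{thm:growing} forces $(1-a-o(1))\,d\log n$. So it improves the sphere-packing exponent for every $a$ at which that exponent is stronger than the Singleton one.

\begin{remark}
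Block codes over a fixed alphabet behave differently. There, Yekhanin \cite{Yek} recently lowered the exponent $d-2$ given by moment checksums to $d-3$, by choosing the weights from sets of Behrend type. Theorem \ref{thm:fixed} shows that no choice of weights gives such a saving for permutations.
\end{remark}

\begin{remark}
The closest earlier result on additive checksums that we know is due to Kane, Lovett and Rao \cite{KLR}. They showed that labelling the edges of $K_{n,n}$ by binary vectors, so that no simple cycle of any length has sum zero, needs dimension $\Theta(n)$. In our setting only short trades matter. They are also not assumed to have nonzero sum: the hypothesis concerns only the permutations in $\Gamma$. Steps 2--4 of the proof of Theorem \ref{thm:main} are what turn this weaker hypothesis into a condition on the group.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

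For every fixed $d\geq4$, the largest permutation code that a linear block code can cut out of $\Sn$ has size $\Theta(n!/n^{d-2})$. The constructions of \cite{Jin,WZYG,MN} are thus optimal up to a constant factor among all such codes. Other fields, labellings or abelian groups do not change the order. Neither do the sign, statistics of short windows, or unions of up to $\exp(cn/\log n)$ cosets.

Our proof uses that the code contains every permutation with an accepted checksum. It does not apply to arbitrary subcodes of a fibre, and it says nothing about distances beyond $\sqrt n$. The main remaining question is whether $M(n,d)=\Theta(n!/n^{d-2})$ for every fixed $d\geq4$. By Theorem \ref{thm:fixed}, codes that disprove this would need more than $\exp(c_dn/\log n)$ fibres of every checksum that describes them.

\end{document}
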